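\documentclass[a4paper]{amsart}
\usepackage{hyperref}

\newcommand{\andSep}{\quad\text{and}\quad}
\newcommand{\ca}{$C^*$-algebra}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{exa}[lma]{Example}
\numberwithin{equation}{section}

\title[Prime and semiprime Lie ideals in associative algebras]
{Prime and semiprime Lie ideals in associative algebras: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46L05. Secondary 16N60, 16W10, 17B60.}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gardella, Kitamura and Thiel that the
(semi)prime Lie ideals of a \ca{} correspond bijectively to those (semi)prime
two-sided ideals whose quotient has no nonzero commutative ideal.
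The proof needs only the definitions and a few commutator identities.
It uses neither Dixmier ideals nor the Lie theory of prime rings, and it applies
to every associative algebra over a field of characteristic different from two.
\end{abstract}

\maketitle

\section{Introduction}

An associative algebra $A$ is also a Lie algebra under the bracket
$[a,b]:=ab-ba$, and so it has two kinds of ideals.
A linear subspace $V\subseteq A$ is a \emph{two-sided ideal} if
$AV+VA\subseteq V$, and it is a \emph{Lie ideal} if $[A,V]\subseteq V$.
Products and brackets of subspaces always stand for the linear spans of the
corresponding elements.
Algebras need not be unital, and when $A$ is a \ca{}, ideals of either kind need
not be closed.
The comparison of the two kinds goes back to Herstein \cite{Her55,Her70};
for \ca{s}, see \cite{BKS08,Rob16}.

A two-sided ideal $I$ is \emph{semiprime} if $J^2\subseteq I$ implies
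$J\subseteq I$, and it is \emph{prime} if $I\neq A$ and $J_1J_2\subseteq I$
implies $J_1\subseteq I$ or $J_2\subseteq I$.
Here $J,J_1,J_2$ range over two-sided ideals.
(Testing against all ideals of the underlying ring gives the same notions, as one
sees by taking linear spans.)
Replacing two-sided ideals by Lie ideals and products by brackets, one obtains
the definitions of \emph{semiprime} and \emph{prime Lie ideals};
see \cite{BM58,Kaw74}.
In both settings prime implies semiprime, and $A$ itself is semiprime.

\medskip

There is a natural map in each direction.
For a two-sided ideal $I$ and a Lie ideal~$L$, set
\[
T(I):=\big\{a\in A : [A,a]\subseteq I\big\},
\andSep
I(L):=\sum\big\{J\subseteq L : J \text{ a two-sided ideal}\big\}.
\]
The \emph{full normalizer subspace} $T(I)$ is the preimage of the center
$Z(A/I)$, and it is a Lie ideal containing $I$.
The subspace $I(L)$ is the largest two-sided ideal of $A$ inside~$L$.

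For \ca{s}, the next statement is the main result of Gardella, Kitamura and
Thiel \cite[Theorem~2.11]{GKT25Lie}.
We prove it as Theorem~\ref{thm:Correspondence}.

\begin{thmIntro}
\label{thm:A}
Let $A$ be a \ca{} or, more generally, an associative algebra over a field of
characteristic different from two.
Then $I\mapsto T(I)$ is a bijection
\[
\left\{\ \parbox{6.3cm}{\raggedright semiprime two-sided ideals $I\subseteq A$
for which $\{0\}$ is the only commutative two-sided ideal of $A/I$}\ \right\}
\longrightarrow
\left\{\ \parbox{2.4cm}{\raggedright semiprime Lie ideals $L\subseteq A$}\ \right\}
\]
with inverse $L\mapsto I(L)$.
An ideal $I$ in the set on the left is prime if and only if $T(I)$ is a prime Lie
ideal.
\end{thmIntro}

To our knowledge, the only earlier proof is the one in \cite{GKT25Lie}.
It first represents a semiprime Lie ideal $L$ as $T(\sqrt{I_0})$, where $I_0$ is
the two-sided ideal generated by $[L,L]$ and $\sqrt{I_0}$ is its semiprime
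closure.
To show that $\sqrt{I_0}\subseteq L$, it writes this closure as a union of roots
of a Dixmier ideal, using the theory from \cite{GKT25Semi}.
It then passes from $\sqrt{I_0}$ to $I(L)$.
The proof also relies on a lemma of Herstein for semiprime rings
\cite[Lemma~1]{Her70} and on a lemma of Lanski and Montgomery for prime rings
\cite[Lemma~7]{LM72}.

We make two changes.
First, we work with $I(L)$ from the start.
If $J$ is a two-sided ideal with $J^2\subseteq I(L)$, then $[J,J]\subseteq L$,
so $J\subseteq L$, and so $J\subseteq I(L)$.
Thus $I(L)$ is semiprime, and there is no need for semiprime closures, Dixmier
ideals or any analysis.
Second, we deduce the prime case from the semiprime case by intersecting ideals,
which makes the lemma of Lanski and Montgomery unnecessary.
What remains are two classical computations, one of which is Herstein's lemma.
Both are proved in full below, so the proof of Theorem~\ref{thm:A} depends on no
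outside result.

In Section~\ref{sec:Commutators} we recover the two applications highlighted in
the introduction of \cite{GKT25Lie}.
We do not treat \cite[Section~3]{GKT25Lie}, where Dixmier ideals are used for a
different question.

\section{The correspondence for prime and semiprime Lie ideals}
\label{sec:Correspondence}

In this section, we carry out the two computations and then prove
Theorem~\ref{thm:A}.
From now on, \emph{algebra} means associative algebra over a field of
characteristic different from two.

\medskip

For a Lie ideal $K$, we let $J_K$ denote the two-sided ideal generated by
$[K,K]$.
The first lemma is well known and has its origin in \cite{Her55}.
It is stated in this form in \cite[Lemma~2.1(vi)]{LL24}, and it also enters the
proof of \cite[Lemma~2.6]{GKT25Lie}.

\begin{lma}
\label{lma:JK}
Let $K$ be a Lie ideal in an algebra $A$.
Then $[A,J_K]\subseteq K$.
\end{lma}
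\begin{proof}
By the Jacobi identity, $[K,K]$ is a Lie ideal, and so
$[K,K]A\subseteq [K,K]+A[K,K]$.
Hence the left ideal $[K,K]+A[K,K]$ is two-sided, and it equals $J_K$.
For $a\in A$ and $x,y\in K$, we have
\[
a[x,y]=[ax,y]-[a,y]x\in K+K^2,
\andSep
[a,xy]=[ax,y]+[ya,x]\in K.
\]
The first formula gives $J_K\subseteq K+K^2$, and the second gives
$[A,K+K^2]\subseteq K$.
\end{proof}

The second lemma is due to Herstein \cite[Lemma~1]{Her70};
see also \cite[Proposition~2.3(1)]{GKT25Lie}.
The computation with an inner derivation in its proof is standard;
compare \cite{Pos57} and \cite[Chapter~1]{Her69}.

\begin{lma}
\label{lma:Herstein}
Let $I$ be a semiprime two-sided ideal in an algebra $A$.
Then the Lie ideal $T(I)$ is semiprime.
\end{lma}
\begin{proof}
Set $B:=A/I$.
Note that $uBu=\{0\}$ implies $u=0$ for $u\in B$.
Indeed, the two-sided ideal $U$ generated by $u$ then satisfies
$(U^2)^2\subseteq UBU=\{0\}$, and applying semiprimeness twice gives $U=\{0\}$.

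Since $T(I)$ is the preimage of $Z(B)$, it suffices to show that every Lie ideal
$K\subseteq B$ with $[K,K]\subseteq Z(B)$ is central.
Fix $x\in K$, and consider the derivation $d:=[x,\,\cdot\,]$ of $B$.
Then $d^2(B)\subseteq[K,K]\subseteq Z(B)$.
Given $a\in B$, the elements $c:=d^2(a)$ and $xc=d^2(xa)$ are therefore central,
and we get
\[
0=[xc,d(a)]=[x,d(a)]c=c^2.
\]
Thus $cBc=c^2B=\{0\}$, and so $c=0$.
This shows that $d^2=0$.

The Leibniz rule now gives $2d(a)d(b)=d^2(ab)=0$, and hence $d(a)d(b)=0$, for all
$a,b\in B$.
It follows that
\[
d(a)\,b\,d(a)=d(a)d(ba)-d(a)d(b)a=0
\]
for all $a,b\in B$.
Therefore $d=0$, that is, $x\in Z(B)$.
\end{proof}

The changes described in the introduction are Claim~1 and the backward
implication of Claim~4 in the next proof.
The other steps are short arguments that occur, up to small modifications, in
\cite[Section~2]{GKT25Lie}.

\begin{thm}
\label{thm:Correspondence}
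Let $A$ be an algebra.
Then $I\mapsto T(I)$ and $L\mapsto I(L)$ are mutually inverse bijections between:
\begin{enumerate}
\item[(a)]
the semiprime two-sided ideals $I\subseteq A$ for which $\{0\}$ is the only
commutative two-sided ideal of $A/I$;
\item[(b)]
the semiprime Lie ideals $L\subseteq A$.
\end{enumerate}
Under these bijections, the prime two-sided ideals in~{\rm(a)} correspond exactly
to the prime Lie ideals of $A$.
\end{thm}
\begin{proof}
Let $L$ be a semiprime Lie ideal.
Since two-sided ideals are Lie ideals, the definition of $I(L)$ shows that every
two-sided ideal $J\subseteq A$ satisfies
\begin{equation}
\label{eq:Key}
[J,J]\subseteq L \quad\Longrightarrow\quad J\subseteq I(L).
\end{equation}

\medskip

\textbf{Claim 1:}
\emph{The ideal $I(L)$ belongs to {\rm(a)}.}
Let $J\subseteq A$ be a two-sided ideal.
If $J^2\subseteq I(L)$, or if the image of $J$ in $A/I(L)$ is commutative, then
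$[J,J]\subseteq I(L)\subseteq L$.
In both cases, \eqref{eq:Key} gives $J\subseteq I(L)$.

\medskip

\textbf{Claim 2:}
\emph{We have $T(I(L))=L$.}
Set $M:=T(I(L))$, which is a semiprime Lie ideal by Claim~1 and
Lemma~\ref{lma:Herstein}.
We have $[J_L,J_L]\subseteq L$ by Lemma~\ref{lma:JK}, and so $J_L\subseteq I(L)$
by \eqref{eq:Key}.
Thus
\[
[L,L]\subseteq I(L)\subseteq M,
\andSep
[M,M]\subseteq[A,M]\subseteq I(L)\subseteq L.
\]
Since $M$ and $L$ are both semiprime, each contains the other.

\medskip

\textbf{Claim 3:}
\emph{If $I$ belongs to {\rm(a)}, then $T(I)$ belongs to {\rm(b)} and
$I(T(I))=I$.}
The first assertion follows from Lemma~\ref{lma:Herstein}.
If $J\subseteq T(I)$ is a two-sided ideal of $A$, then its image in $A/I$ is
central, hence commutative, hence zero.
As $I\subseteq T(I)$, it follows that $I$ is the largest two-sided ideal inside
$T(I)$.

\medskip

Claims~1 to~3 establish the bijection.
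Since prime Lie ideals are semiprime, the next claim completes the proof.

\medskip

\textbf{Claim 4:}
\emph{The Lie ideal $L$ is prime if and only if the two-sided ideal $I(L)$ is
prime.}
Clearly $L\neq A$ if and only if $I(L)\neq A$.

Assume that $L$ is prime, and let $J_1,J_2$ be two-sided ideals with
$J_1J_2\subseteq I(L)$.
Then $(J_1\cap J_2)^2\subseteq I(L)$.
Using Claim~1 at the second step, we get
\[
[J_1,J_2]\subseteq J_1\cap J_2\subseteq I(L)\subseteq L.
\]
Hence one of $J_1,J_2$ lies in $L$, and therefore in $I(L)$.

Conversely, assume that $I(L)$ is prime, and let $K_1,K_2$ be Lie ideals with
$[K_1,K_2]\subseteq L$.
Then $[K_1\cap K_2,K_1\cap K_2]\subseteq L$, and so $K_1\cap K_2\subseteq L$.
The two-sided ideal $J:=J_{K_1}J_{K_2}$ lies in both $J_{K_1}$ and $J_{K_2}$.
Using Lemma~\ref{lma:JK} at the second step, we get
\[
[J,J]\subseteq[A,J_{K_1}]\cap[A,J_{K_2}]\subseteq K_1\cap K_2\subseteq L.
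\]
Now \eqref{eq:Key} gives $J_{K_1}J_{K_2}\subseteq I(L)$, and thus
$J_{K_i}\subseteq I(L)$ for some $i\in\{1,2\}$.
Then $[K_i,K_i]\subseteq L$, and since $L$ is semiprime we conclude that
$K_i\subseteq L$.
\end{proof}

The assumption on the characteristic was used only once, to cancel the factor~$2$
in Lemma~\ref{lma:Herstein}.
A familiar example shows that it is needed.

\begin{exa}
Let $F$ be a field of characteristic two, and let $A=M_2(F)$.
Since $A$ is simple and noncommutative, $\{0\}$ satisfies the conditions in~(a).
The matrices of trace zero form a noncentral Lie ideal $K$, spanned by $1$,
$e_{12}$ and $e_{21}$.
Since $[e_{12},e_{21}]=1$, we have $[K,K]=F1=T(\{0\})$.
Thus $T(\{0\})$ is not semiprime.
\end{exa}

\section{Lie ideals in algebras generated by commutators}
\label{sec:Commutators}

In this section, we derive \cite[Corollary~4.3]{GKT25Lie}, now for general
algebras, and \cite[Theorem~4.7]{GKT25Lie} from
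Theorem~\ref{thm:Correspondence}.

\begin{cor}
\label{cor:Commutators}
Let $A$ be an algebra in which $[A,A]$ generates $A$ as a two-sided ideal.
Then $T$ maps the set of all (semi)prime two-sided ideals of $A$ bijectively onto
the set of all (semi)prime Lie ideals of $A$.
\end{cor}
\begin{proof}
Let $I$ be a semiprime two-sided ideal, and let $J$ be a commutative two-sided
ideal of $B:=A/I$.
By Theorem~\ref{thm:Correspondence}, it is enough to show that $J=\{0\}$.
Applying Lemma~\ref{lma:Herstein} to the zero ideal of $B$, we get
$J\subseteq Z(B)$.
Let $z\in J$.
For $a,b\in B$, both $z$ and $za$ are central, and so $z[a,b]=[za,b]=0$.
The annihilator of~$z$ is thus a two-sided ideal containing $[B,B]$, and
therefore equals $B$.
It follows that $J^2=\{0\}$, and hence $J=\{0\}$.
\end{proof}

Following \cite{GLT25}, we call a Lie ideal $K\subseteq A$ \emph{fully
noncentral} if $[A,K]$ generates~$A$ as a two-sided ideal.
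As in \cite{GKT25Lie}, the last corollary needs the following theorem of Gardella
and Thiel \cite[Theorem~A]{GT24}:
every proper, not necessarily closed, two-sided ideal in a \ca{} $A$ lies in a
prime ideal $P$ of the ring $A$.
Such a $P$ is a linear subspace, because its span $P'$ satisfies
$P'A\subseteq P$.

\begin{cor}
Let $A$ be a \ca{} in which $[A,A]$ generates $A$ as a two-sided ideal, and let
$K\subseteq A$ be a Lie ideal.
Then $K$ is fully noncentral exactly when no prime Lie ideal contains it.
\end{cor}
\begin{proof}
Let $J$ be the two-sided ideal generated by $[A,K]$.
By Corollary~\ref{cor:Commutators}, the prime Lie ideals are the subspaces $T(P)$
for prime two-sided ideals $P$.
We have $K\subseteq T(P)$ if and only if $J\subseteq P$.
By the theorem just quoted, such a $P$ exists if and only if $J\neq A$.
\end{proof}

\end{document}
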